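\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amssymb,amsmath,enumerate,latexsym}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newtheorem{example}{Example}[section]
\newtheorem{Def}[example]{Definition}
\newtheorem{rem}[example]{Remark}
\newtheorem{prop}[example]{Proposition}
\newtheorem{cor}[example]{Corollary}
\newtheorem{alg}[example]{Algorithm}
\newtheorem{thm}[example]{Theorem}
\newtheorem{lem}[example]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof} }{\hfill $\Box$\medskip}

\begin{document}

\title{Using rewriting systems to decide membership\\
in rational subsets of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A completion procedure, written in the tagged terms used by Brown and Heyworth to compute Kan
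extensions, is applied to finite automata over a graph of groups with cyclic
edge groups. Completion may add infinitely many rules at each round, and these
are described by regular languages. We prove that completion terminates for a
large class of such graphs of groups. It follows that membership in rational
subsets, and in particular in finitely generated submonoids, is decidable in
every surface group, and more generally in every balanced graph of free groups
with cyclic edge groups.
\end{abstract}

\section{Introduction}

This paper applies automaton saturation, written as rewriting of terms $p|g$, to the problem of deciding
whether an element of a group lies in a given rational subset. The tag $p$ is a
state of a finite automaton, and $g$ is an element of the group. As in the work
of Brown and Heyworth on Kan extensions \cite{BH}, the relations of the group
act to the right of the bar, while each arrow of the automaton gives a one-sided
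rule which changes the tag. We complete the one-sided rules along the edge groups
of a splitting, by adding rules of the form $p|c^n \to q|1$.

The input is a \emph{presentation} $rat\lan \cG|\Gamma|F\ran$ in which:
\begin{itemize}
\item $\cG$ is a finite graph of groups with infinite cyclic edge groups;
\item $\Gamma$ is a finite directed graph, whose vertices are the tags;
\item $F$ labels the arrows of $\Gamma$ by generators of the fundamental
groupoid of $\cG$.
\end{itemize}
The main result, Theorem \ref{main}, is that completion stops after finitely
many rounds, provided that one end of each edge of $\cG$ is a free group in which
the edge groups are malnormal, and that a single round can be computed. No bound
on the number of rounds is evident, since a rule found on one side of an edge can
produce longer rules on the other side, and so on. The proof shows that an
unending completion would allow one computation to use rules of the same type
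twice along the same coset. This gives a loop, and the loop generates all rules
of that type from finitely many.

As a result the rational subset membership problem, and so also the submonoid
membership problem, is decidable in
\begin{enumerate}[i)]
\item the fundamental group of any compact surface,
\item any finitely generated Fuchsian group,
\item the fundamental group of any balanced finite graph of finitely generated
free groups with cyclic edge groups, in particular any hyperbolic one,
\item any cyclically pinched one-relator group,
\item any group obtained from a free group of finite rank by extending finitely
many of its centralisers to free abelian groups of finite rank.
\end{enumerate}

We are concerned only with decidability, and the proof gives no complexity bound.
Unbalanced groups such as the Baumslag--Solitar group $BS(2,3)$, and limit groups
in general, are not covered.

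Rational subset membership was solved for free groups by Benois \cite{Benois},
whose method of saturating an automaton underlies ours. Decidability passes to
finite extensions \cite{Grun}, and Kambites, Silva and Steinberg \cite{KSS} showed
that it passes to graphs of groups with \emph{finite} edge groups. The decidable
right-angled Artin groups were determined in \cite{LS}, and $BS(1,q)$ was treated
in \cite{CCZ}; see \cite{Lohrey} for a survey. On the other hand, submonoid
membership can be undecidable in a hyperbolic group \cite{Rips} and in a
one-relator group \cite{Gray}. For surface groups of genus at least two, membership
in subgroups is classical, and particular families of submonoids have been dealt
with by Margolis, Meakin and \v{S}uni\'k \cite{MMS}, Dolinka and Gray \cite{DG},
and Foniqi and Gray \cite{FG}. The problems for arbitrary finitely generated
submonoids and for rational subsets have been standing open questions, and we
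know of no earlier solution of either.

\section{Rational Subsets and Tagged Rules}

Let $\bG$ be a groupoid, with composition written from left to right. An
\textbf{automaton} over $\bG$ is a finite directed graph $\Gamma$ together with a
graph morphism $F:\Gamma\to\bG$. The vertices of $\Gamma$ are called
\textbf{tags}, and the tag $p$ \emph{lies over} the object $Fp$. The
\textbf{value} of a path in $\Gamma$ is the product of the images of its arrows.

A \textbf{term} is a pair $p|g$, where $g$ is an arrow of $\bG$ with source $Fp$.
Each arrow $a:p\to q$ of $\Gamma$ gives the \textbf{tagged rule}
$$p\,|\,F(a)h \;\to\; q\,|\,h .$$
These have the form of the $\varepsilon$-rules of \cite{BH}. There they generate an equivalence
relation, whose classes form a Kan extension; here they are used in the forward
direction only. We write $L(p,q)$ for the set of $g$ such that $p|g$ rewrites to
$q|1$. It is the set of values of the paths from $p$ to $q$.

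A subset of a group $G$ is \textbf{rational} if it is a finite union of sets
$L(p,q)$ for some automaton over $G$. The \textbf{rational subset membership
problem} for a finitely generated group $G$ asks, given such an automaton and an
element $g$, both written in the generators, whether $g$ lies in the subset.

We use the following known results.
\begin{enumerate}[(A)]
\item The rational subsets of $\bZ^k$ are effectively semilinear \cite{ES,Parikh}.
In particular, membership and equality are decidable for rational subsets of $\bZ$.
\item The reduced words representing the elements of a rational subset of a free
group form a regular language, which can be computed \cite{Benois}.
\item If $H$ has finite index in $G$ and $L\subseteq G$ is rational, then $L\cap H$
is effectively a rational subset of $H$. Decidability of rational subset membership
passes to finitely generated subgroups and to finite extensions \cite{Grun}, and
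to free products \cite{KSS}.
\end{enumerate}
Also, if an arrow of an automaton is replaced by a family of arrows whose labels
run through a rational subset, then the sets $L(p,q)$ remain effectively rational:
one substitutes an automaton for the family.

\section{Examples}

Several familiar problems take this form.

\textbf{1) Submonoids}\\
Let $\Gamma$ have one tag $p$ and loops labelled $g_1,\dots,g_m$. Then $L(p,p)$ is
the submonoid generated by these elements.

\textbf{2) Subgroups and Cosets}\\
If loops labelled by the inverses are added, then $L(p,p)$ is a subgroup. The tagged
rules are now those of the coset systems in \cite{BH}.

\textbf{3) Products}\\
Joining automata of these kinds in series gives double cosets, and all finite
products of finitely generated subgroups and submonoids.

\textbf{4) Prefix Monoids}\\
In a one-relator group $\lan A\,|\,w\ran$, the prefixes of $w$ generate a submonoid.
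Membership in it is the \emph{prefix membership problem} of \cite{IMM}.

\section{Presentations of Rational Subsets}

Let $\cG$ be a finite connected graph of groups with at least one edge and with
infinite cyclic edge groups. We write $G_u$ for the group at a vertex $u$, and $c_e$
both for a generator of the group of an edge $e$ and for its images at the two ends.

\begin{Def}\label{sep}
The graph of groups $\cG$ is \textbf{separated} if its vertices are divided into
\textbf{free} and \textbf{joining} vertices, every edge has one end of each kind,
and the following hold.
\begin{enumerate}[i)]
\item At a free vertex $v$ the group $G_v$ is free of finite rank, and the edge
groups are malnormal: for edges $e,e'$ at $v$ and $g\in G_v$, we have
$g\lan c_e\ran g^{-1}\cap\lan c_{e'}\ran\neq 1$ only if $e=e'$ and $g\in\lan c_e\ran$.
\item At a joining vertex $w$ the group $G_w$ is finitely generated. For each edge $e$
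at $w$ and each rational subset $L$ of $G_w$, the set $\{n\in\bZ : c_e^n\in L\}$ is
rational, and can be computed from an automaton for $L$.
\end{enumerate}
\end{Def}

We fix a basis of each free vertex group. After conjugating the edge maps, we may
suppose that each $c_e$ is cyclically reduced at its free end. By (B), the property
in (ii) then holds at the free vertices as well.

The fundamental groupoid $\bG$ of $\cG$ has the vertices of $\cG$ as objects. It is
generated by the vertex groups and by an arrow $t_e$ from the free end to the joining
end of each edge $e$, subject to $c_et_e=t_ec_e$. Its group at any object is the
fundamental group of $\cG$.

\begin{Def}
A \textbf{presentation} $rat\lan\cG|\Gamma|F\ran$ consists of a separated graph of
groups $\cG$ and an automaton $F:\Gamma\to\bG$. Each label is an identity, a
generator of a vertex group or its inverse, or some $t_e^{\pm1}$. At a free vertex
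the generators are those of the basis. An arrow labelled $t_e^{\pm1}$ is said to
\textbf{cross} $e$.
\end{Def}

Any automaton over the fundamental group can be put in this form by subdividing its
arrows.

An \textbf{excursion} across $e$ is a path of $\Gamma$ made of an arrow crossing $e$,
an \emph{inner path} with value $c_e^n$ for some $n$, and an arrow crossing $e$ back.
The value of the excursion is also $c_e^n$.

\begin{lem}\label{exc}
A path of $\Gamma$ which starts over $u$ and has value in $G_u$ is a concatenation of
arrows labelled in $G_u$ and of excursions. These excursions can be chosen with the
following property. The inner path of an excursion across $e$ is itself such a
concatenation, in which no excursion across $e$ is preceded by an initial part with
value in $\lan c_e\ran$.
\end{lem}

\begin{proof}
We use the Bass--Serre tree of $\cG$ \cite{Serre}. Its vertices are the cosets
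$gG_{u'}$, where $g:u\to u'$ is an arrow of $\bG$. The edges at $gG_{u'}$ correspond
to the pairs $(e,gh\lan c_e\ran)$, where $e$ is an edge at $u'$ and $h\in G_{u'}$.

The values of the initial parts of our path trace a closed walk in this tree. Cut
the walk at each departure from and return to its first vertex. A piece which leaves
that vertex comes back along the same edge of the tree, and so is an excursion. Its
inner path traces a closed walk which does not use that edge. Cutting this walk in
the same way gives the last assertion.
\end{proof}

\section{Rewriting Procedures for Rational Subsets}

We fix a presentation $rat\lan\cG|\Gamma|F\ran$.

\subsection{Rule Systems}

A \textbf{type} at the vertex $u$ is a triple $\theta=(e,p,q)$, where $e$ is an edge
at $u$ and $p,q$ are tags over $u$. There are finitely many types. A \textbf{rule
system} $R$ assigns a set $R(\theta)\subseteq\bZ$ to each type. An element
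$n\in R(e,p,q)$ stands for the tagged rule
$$p\,|\,c_e^n \;\to\; q\,|\,1.$$
The system is \textbf{rational} if every $R(\theta)$ is rational. The system we wish
to compute is
$$R_\infty(e,p,q):=\{n\in\bZ : c_e^n\in L(p,q)\}.$$

Let $\Gamma_u(R)$ be the labelled graph consisting of the tags over $u$, the arrows of
$\Gamma$ labelled in $G_u$, and an arrow $p\to q$ labelled $c_e^n$ for each type
$(e,p,q)$ at $u$ and each $n\in R(e,p,q)$.

\begin{Def}\label{plus}
The rule system $R^+$ is defined as follows. For a type $(e,p,q)$ at $u$, we have
$n\in R^+(e,p,q)$ when one of the following holds:
\begin{enumerate}[i)]
\item $\Gamma_u(R)$ has a path from $p$ to $q$ with value $c_e^n$;
\item $\Gamma$ has arrows $p\to p'$ and $q'\to q$ crossing $e$, and $n\in R(e,p',q')$.
\end{enumerate}
\end{Def}

Clearly $R\subseteq R^+$, and $R\subseteq R'$ implies $R^+\subseteq R'^+$. If $R$ is
rational, then the values of the paths from $p$ to $q$ in $\Gamma_u(R)$ form a rational
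subset of $G_u$. So $R^+$ is rational and can be computed from $R$, by
Definition \ref{sep}(ii) and (B).

\subsection{Completion Procedure}

Let $R_0$ be the empty system and put $R_{k+1}:=R_k^+$.

\begin{lem}\label{union}
The union of the systems $R_k$ is $R_\infty$.
\end{lem}

\begin{proof}
Both clauses of Definition \ref{plus} show that $R\subseteq R_\infty$ implies
$R^+\subseteq R_\infty$. Conversely, take a path of $\Gamma$ from $p$ to $q$ with value
$c_e^n$, and decompose it by Lemma \ref{exc}. By induction on the length of the path,
the rules given by the inner paths of its excursions all belong to some $R_k$. By
clause (ii) the rules given by the excursions belong to $R_{k+1}$, and by clause (i)
$n\in R_{k+2}(e,p,q)$.
\end{proof}

\begin{alg}[Completion]\label{alg}
The system $R_\infty$ is determined from a presentation.
\begin{enumerate}
\item (Input:) A presentation $rat\lan\cG|\Gamma|F\ran$.
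\item (Initialise:) Set $R:=R_0$.
\item (Loop:) Compute $R^+$. If $R^+\neq R$, set $R:=R^+$ and repeat.
\item (Output:) The rational rule system $R$.
\end{enumerate}
\end{alg}

The test in the loop is effective by (A). If the algorithm stops, then its output is
$R_\infty$ by Lemma \ref{union}. It remains to prove that it stops.

\section{Termination}

Call a type $\theta$ \textbf{settled} if $R_k(\theta)=R_\infty(\theta)$ for some $k$.
Fix $k_0$ such that $R_{k_0}(\theta)=R_\infty(\theta)$ for all settled $\theta$. We
shall show that every type is settled.

\subsection{Loops}

\begin{lem}\label{loop}
If $R_\infty(e,q,p)$ is not empty, then $(e,p,q)$ is settled.
\end{lem}

\begin{proof}
Put $X=R_\infty(e,p,q)$. If $X$ is finite the result follows from Lemma \ref{union},
so let $X$ be infinite. Take $m\in R_\infty(e,q,p)$. Then
$m+X\subseteq R_\infty(e,q,q)$. Choose a positive element of $m+X$ if $X$ is unbounded
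above, and a negative element if $X$ is unbounded below. Let $M$ be the submonoid of
$\bZ$ generated by the one or two chosen elements. Then $X+M\subseteq X$.

We claim that $X=Y+M$ for a finite set $Y\subseteq X$. If $X$ is bounded below, take
the least element of $X$ in each residue class that it meets, modulo the generator of
$M$. If $X$ is bounded above, take the greatest. Otherwise $M$ is a non-zero subgroup,
and we take one element of $X$ from each coset that it meets.

For some $k$ the set $R_k(e,p,q)$ contains $Y$ and $R_k(e,q,q)$ contains the generators
of $M$. Then $X\subseteq R_{k+1}(e,p,q)$ by Definition \ref{plus}(i).
\end{proof}

\subsection{Lines and Runs}

Until the end of Section \ref{byp} we fix a free vertex $v$. Let $T$ be the Cayley tree
of $G_v$, with metric $d$. For an edge $e$ of $\cG$ at $v$ and a coset $h\lan c_e\ran$,
the vertices $hc_e^n$ lie on a bi-infinite geodesic of $T$, the axis of $hc_eh^{-1}$.
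We call it the \textbf{line} of the pair $(e,h\lan c_e\ran)$.

\begin{lem}\label{lines}
There are integers $\beta,\mu\geq1$ such that the lines of two distinct pairs share at
most $\beta$ edges, and each edge of $T$ lies on at most $\mu$ lines.
\end{lem}

\begin{proof}
Let $\ell$ be the greatest length of a word $c_e$ at $v$. Suppose that the axes of
$g=hc_eh^{-1}$ and $g'=h'c_{e'}h'^{-1}$ share a segment of length $2\ell$. Inverting $g'$
if necessary, we may assume that they translate in the same direction along it. Then
$gg'$ and $g'g$ agree on its first vertex, so $g$ and $g'$ commute. Hence they have a
common non-trivial power, and the two pairs are equal by malnormality. So we can take
$\beta=2\ell$. The second assertion holds because a line through a given edge has a
point of its coset within distance $\ell$ of that edge.
\end{proof}

We now alter $\Gamma_v(R_\infty)$. If $\theta=(e,p,q)$ is settled, then
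$R_\infty(\theta)$ is rational. We replace the arrows of type $\theta$ by a finite
automaton with new states, entered only from $p$ and left only to $q$, which reads the
same elements $c_e^n$ one letter at a time. The arrows of unsettled types are kept, and
are called \textbf{jumps}. The result is a labelled graph $\cM$ with finitely many
states, in which every arrow other than a jump has a label of length at most one.

A \textbf{configuration} is a pair $(x,s)$, where $x\in G_v$ and $s$ is a state of $\cM$.
An arrow $s\to s'$ labelled $g$ gives a \textbf{step} from $(x,s)$ to $(xg,s')$. A
\textbf{run} is a finite sequence of consecutive steps. We apply geometric terms to a
configuration through its vertex $x$. The group $G_v$ acts on runs by left translation.

A step \emph{crosses} the edges of $T$ on the geodesic $[x,xg]$. A jump of type $(e,p,q)$
from $(x,p)$ is \emph{along} the line of $(e,x\lan c_e\ran)$. If a run goes from $(x,p)$
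to $(y,q)$, where $p,q$ are tags, then $x^{-1}y\in L(p,q)$.

\begin{lem}\label{few}
There is $B$ such that no run contains more than $B$ jumps crossing the same edge of $T$.
\end{lem}

\begin{proof}
Suppose that a run has two jumps of the same type $(e,p,q)$ along the same line. The
first ends at some $(x,q)$, and the second starts at some $(y,p)$ with
$x^{-1}y\in\lan c_e\ran$. So $R_\infty(e,q,p)$ is not empty, and $(e,p,q)$ is settled by
Lemma \ref{loop}. This contradicts the definition of a jump. Hence we can take $B$ to be
$\mu$ times the number of types.
\end{proof}

Let $\pi_\lambda$ be the nearest point projection of $T$ to a line $\lambda$. The distance
from $\pi_\lambda(x)$ to $\pi_\lambda(y)$ is the number of edges which $[x,y]$ shares with
$\lambda$. So Lemma \ref{lines} gives:
\begin{equation}\label{small}
\text{a step which is not a jump along $\lambda$ moves $\pi_\lambda$ by at most $\beta$.}
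\end{equation}

\subsection{Bypasses}\label{byp}

We show that a run which stays far from a line cannot travel far along it. A
\emph{directed line} is a line with a choice of direction, to which the words `before'
and `ahead' refer.

\begin{Def}
Let $f$ be an edge of a directed line $\lambda$, and let $N\geq1$. An
\textbf{$N$-bypass} of $f$ along $\lambda$ is a run such that
\begin{enumerate}[i)]
\item all its configurations are at distance more than $N$ from $\lambda$;
\item the first projects to the initial vertex of $f$ or to a point before it;
\item the last projects to a point more than $\beta$ ahead of the final vertex of $f$.
\end{enumerate}
\end{Def}

\begin{Def}
Let $\nu$ be a directed line and let $(x,s)$ be a configuration with $x\in\nu$. The triple
$(\nu,x,s)$ has \textbf{clearance $N$} if there are a vertex $o\in\nu$ and a run from
$(x,s)$ such that
\begin{enumerate}[i)]
\item all its configurations are at distance more than $N$ from $o$;
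\item all of them project to points of $\nu$ before $o$;
\item the last projects to a point within $\beta$ of $o$.
\end{enumerate}
The triple is \textbf{wild} if it has clearance $N$ for every $N$.
\end{Def}

Clearance $N$ implies every smaller clearance, and the triples fall into finitely many
orbits under $G_v$. So we may fix $N_0\geq1$ such that every triple with clearance $N_0$
is wild.

The next two lemmas pass from bypasses to clearance and back again.

\begin{lem}\label{down}
An $N$-bypass of $f$ contains a jump crossing $f$ with the following properties. Let it be
along $\nu$ and end at $(x,s)$, and direct $\nu$ from $x$ towards $f$. Then $d(x,f)>N$, and
$(\nu,x,s)$ has clearance $N$.
\end{lem}

\begin{proof}
Let the bypass be along $\lambda$. Its ends lie on opposite sides of $f$. Take its last
step crossing $f$, which does so in the direction of $\lambda$. Both ends of this step are
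at distance more than $N$ from $\lambda$. So it is a jump, along a line $\nu\neq\lambda$
containing $f$, and $d(x,f)>N$.

The vertex $o=\pi_\lambda(x)$ is the forward end, in the direction of $\lambda$, of the
segment $\nu\cap\lambda$. This segment contains $f$ and has length at most $\beta$. Let $H$
be the component of $T\setminus\{o\}$ containing $x$. All of $H$ projects to $o$ on
$\lambda$, but the last configuration of the bypass does not. So the bypass leaves $H$ at
some time after $(x,s)$. Let the first step to do so go from $x'\in H$ to $x''\notin H$.

This step is not a jump along $\nu$. For otherwise $x''$ would lie on $\nu$, outside both
$H$ and $\lambda$. It would then be on the other side of $f$, and the step would cross $f$
again. Hence $[x',x'']$ shares at most $\beta$ edges with $\nu$. It passes through $o$, so
it contains $[\pi_\nu(x'),o]$. Therefore $d(\pi_\nu(x'),o)\leq\beta$.

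Consider the part of the bypass from $(x,s)$ to $x'$. It stays at distance more than $N$
from $o$, because $o\in\lambda$. It lies in $H$, so it projects on $\nu$ to points before
$o$, in the direction chosen for $\nu$. Thus it shows that $(\nu,x,s)$ has clearance $N$.
\end{proof}

\begin{lem}\label{up}
For each $L\geq1$ there is a number $z(L)$ with the following property. If $(\nu,x,s)$ is
wild, and $f$ is an edge of $\nu$ lying ahead of $x$ at distance at least $z(L)$, then some
run from $(x,s)$ ends with an $L$-bypass of $f$ along $\nu$.
\end{lem}

\begin{proof}
Since there are finitely many orbits of triples, it is enough to treat one wild triple.
For each $N>L+\beta$ choose a run and a vertex $o_N$ which show that it has clearance $N$.
The last configuration of this run is at distance more than $N-\beta>L$ from $\nu$. Let
$\sigma_N$ be the last configuration of the run at distance at most $L$ from $\nu$; there
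is one, since $x\in\nu$. It projects to a point more than $N-L$ before $o_N$. So the part
$\rho_N$ of the run which starts at $\sigma_N$ advances the projection by more than
$N-L-\beta$. All its configurations after the first are at distance more than $L$ from
$\nu$.

The stabiliser of $\nu$ acts on $\nu$ by translations, and has finitely many orbits on the
configurations within distance $L$ of $\nu$. So infinitely many of the $\sigma_N$ are
translates of one of them, say $\sigma$. We can reach $\sigma$ from $(x,s)$. By translating
the corresponding runs $\rho_N$, we obtain runs from $\sigma$ which advance the projection
as far as we please, and which after their first configuration stay at distance more than
$L$ from $\nu$. By (\ref{small}) their first steps move the projection by at most $\beta$.

Now let $f$ be any edge of $\nu$ lying more than $\beta$ ahead of the projection of
$\sigma$. One of these runs, with its first step removed, is an $L$-bypass of $f$.
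\end{proof}

\begin{prop}\label{nobyp}
There is $N$ such that no edge has an $N$-bypass along any directed line.
\end{prop}

\begin{proof}
Put $N_{k+1}:=\max\{N_0,z(N_k)\}$ for $k\geq0$, and fix an edge $f$ of $T$.

\textbf{Claim} If an $N_k$-bypass of $f$, along any directed line, starts at a
configuration $\sigma$, then some run from $\sigma$ contains at least $k+1$ jumps crossing
$f$.

For $k=0$ this follows from Lemma \ref{down}. Suppose that it holds for $k$, and take an
$N_{k+1}$-bypass of $f$ starting at $\sigma$. Follow it to the end $(x,s)$ of the jump given
by Lemma \ref{down}. The triple $(\nu,x,s)$ has clearance $N_{k+1}\geq N_0$, and so is wild.
The edge $f$ lies ahead of $x$ on $\nu$, at distance more than $z(N_k)$. By Lemma \ref{up}
we can continue from $(x,s)$ to the start of an $N_k$-bypass of $f$ along $\nu$. From there,
by induction, we can continue with $k+1$ further jumps crossing $f$. This proves the claim.

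By Lemma \ref{few}, it follows that $f$ has no $N_B$-bypass. The number $N_B$ does not
depend on $f$.
\end{proof}

\begin{cor}\label{oneside}
There is $k$ with the following property. Let $(e,p,q)$ be a type at $v$, and suppose that
some run from $(1,p)$ to $(c_e^n,q)$ has no jump along the line of $(e,\lan c_e\ran)$. Then
$n\in R_k(e,p,q)$.
\end{cor}

\begin{proof}
Let $N$ be as in Proposition \ref{nobyp}, and put $D=2N+3\beta+1$. The pairs of
configurations at distance at most $D$ fall into finitely many orbits under $G_v$. For each
orbit whose pairs are joined by a run, choose one such run. Choose $k'\geq k_0$ so that
$R_{k'}$ contains the finitely many jumps used in the chosen runs.

Now take a run as in the statement, and let $\lambda$ be the line. Call a configuration
\emph{near} if it is within distance $N$ of $\lambda$. The two ends of the run are near. A
part of the run with no near configuration moves $\pi_\lambda$ by at most $\beta+1$, since
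otherwise it would be an $N$-bypass along $\lambda$ in one of its two directions. By
(\ref{small}), the projections of two successive near configurations are therefore at most
$3\beta+1$ apart. So these configurations are at distance at most $D$.

Replace the part of the run between each two successive near configurations by a translate
of a chosen run. We get a run from $(1,p)$ to $(c_e^n,q)$ all of whose jumps belong to
$R_{k'}$. Its passages through the new states of $\cM$ read rules of settled types, and these
belong to $R_{k_0}$. So $\Gamma_v(R_{k'})$ has a path from $p$ to $q$ with value $c_e^n$, and
we can take $k=k'+1$.
\end{proof}

\subsection{The Main Result}

\begin{thm}\label{main}
For every presentation $rat\lan\cG|\Gamma|F\ran$, Algorithm \ref{alg} terminates and returns
$R_\infty$.
\end{thm}

\begin{proof}
Choose $k$ such that Corollary \ref{oneside} holds at every free vertex.

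First let $\theta=(e,p,q)$ be a type at a joining vertex, and let $n\in R_\infty(\theta)$.
Take a path from $p$ to $q$ with value $c_e^n$, and decompose it by Lemma \ref{exc}. Consider
one of its excursions, across an edge $e'$ with free end $v$. Let the inner path go from $p'$
to $q'$ and have value $c_{e'}^m$. Each excursion of this inner path gives an arrow of
$\Gamma_v(R_\infty)$. So the inner path gives a run at $v$ from $(1,p')$ to $(c_{e'}^m,q')$.
By the last part of Lemma \ref{exc}, this run has no jump along the line of
$(e',\lan c_{e'}\ran)$. Hence $m\in R_k(e',p',q')$, and the rule given by the excursion
belongs to $R_{k+1}$. This holds for all the excursions, so $n\in R_{k+2}(\theta)$.

Now let $\theta$ be a type at a free vertex, let $n\in R_\infty(\theta)$, and decompose a path
in the same way. The inner paths of its excursions give rules at joining vertices, which
belong to $R_{k+2}$ by the previous paragraph. So the excursions give rules in $R_{k+3}$, and
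$n\in R_{k+4}(\theta)$.

Therefore $R_{k+4}=R_\infty$, and the algorithm stops.
\end{proof}

\section{Interpreting the Output}

\begin{thm}\label{decide}
Let $G$ be the fundamental group of a separated graph of groups. Then the rational subset
membership problem for $G$ is decidable. Moreover, the intersection of a rational subset of
$G$ with an edge group is a rational subset of that edge group, and can be computed.
\end{thm}

\begin{proof}
Choose an edge $e$, and regard $G$ as the group of $\bG$ at one end of $e$. By adding arrows
labelled $1$, we may suppose that a given rational subset is $L=L(p,q)$ in some presentation.
The output of Algorithm \ref{alg} contains the rational set
$R_\infty(e,p,q)=\{n : c_e^n\in L\}$. This proves the second assertion.

Given $g\in G$, adjoin to $\Gamma$ a path from $q$ to a new tag $r$, through new tags, with
value $g^{-1}$. Then $g\in L$ if and only if $0\in R_\infty(e,p,r)$.
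\end{proof}

\section{Special Cases of the Procedure}

\subsection{Surface Groups}

PROBLEM: Decide membership in the rational subsets of
$$\lan a_1,b_1,\dots,a_g,b_g \;|\; [a_1,b_1]\cdots[a_g,b_g]\ran,\qquad g\geq2.$$
INPUT DATA: Take two free vertices, with bases $a_1,b_1$ and $a_2,b_2,\dots,a_g,b_g$. Connect
each by an edge to a joining vertex with group $\lan c\ran\cong\bZ$. Both edge groups are
$\lan c\ran$, where $c$ is sent to $[a_1,b_1]$ at the first free vertex and to
$([a_2,b_2]\cdots[a_g,b_g])^{-1}$ at the second. Neither word is a proper power, so each
generates a malnormal subgroup. Definition \ref{sep}(ii) holds by (A).

\begin{cor}
Rational subset membership and submonoid membership are decidable in the fundamental group of
every compact surface, and in every finitely generated Fuchsian group.
\end{cor}

\begin{proof}
Each of these groups has a subgroup of finite index which is free, free abelian, or one of the
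groups displayed above. Apply (A), (B), Theorem \ref{decide} and (C).
\end{proof}

\subsection{Graphs of Free Groups}

Following Wise \cite{Wise}, call a torsion-free group \textbf{balanced} if $gx^mg^{-1}=x^n$ with
$x\neq1$ implies $|m|=|n|$. Torsion-free hyperbolic groups are balanced. We need one more source
of joining vertices.

\begin{lem}\label{FxZ}
Let $H$ have a subgroup of finite index of the form $\Phi\times\lan z\ran$, where $\Phi$ is free
of finite rank and $z$ has infinite order. Let $c\in H$ have a non-trivial power in $\lan z\ran$.
Then for each rational $L\subseteq H$ the set $\{n : c^n\in L\}$ is effectively rational.
\end{lem}

\begin{proof}
Replacing $z$ by a power, we may assume that $z=c^m$ with $m>0$. Now $c^{i+mj}\in L$ if and only
if $z^j\in c^{-i}L$. So it is enough to compute $\{j : z^j\in L'\}$ for rational $L'$, and by (C)
we may assume that $L'$ is a rational subset of $\Phi\times\lan z\ran$. Among the words accepted
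by an automaton for $L'$, those with trivial image in $\Phi$ form a context-free language. By
Parikh's theorem \cite{Parikh}, their exponent sums in $z$ form a computable rational subset of
$\bZ$.
\end{proof}

\begin{thm}\label{balanced}
Let $G$ be the fundamental group of a finite graph of finitely generated free groups with cyclic
edge groups. If $G$ is balanced, then its rational subset membership problem is decidable.
\end{thm}

\begin{proof}
By (B) and the result on free products in (C), we may assume that there is at least one edge and
that all the edge groups are infinite. We regroup the splitting in a standard way, as in the tree
of cylinders of \cite{GL}.

At each vertex $v$ choose pairwise non-conjugate maximal cyclic subgroups
$\lan r_1\ran,\dots,\lan r_j\ran$ of $G_v$ such that each edge group at $v$ is conjugate into one of
them. They form a malnormal family. After conjugating the edge maps, each edge group lies in some
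$\lan r_i\ran$. For each $i$ add a new vertex with group $\lan r_i\ran$, joined to $v$ by a new edge
with the same group. Move the ends of the old edges from $v$ to the corresponding new vertices. The
fundamental group is unchanged.

The old edges and the new vertices form a disjoint union of connected graphs of infinite cyclic
groups. Collapse each of these to a joining vertex, and let the old vertices be the free vertices.
It remains to check Definition \ref{sep}(ii) for the fundamental group $H\leq G$ of a collapsed
piece.

Present $H$ using a maximal tree. Its vertex groups are then commensurable, so some $z\neq1$ lies in
all of them. Each stable letter conjugates a non-trivial power of $z$ to a power of $z$, and so, since
$G$ is balanced, to itself or its inverse. Replacing $z$ by a power, we may assume that $\lan z\ran$
is normal in $H$ and lies in all the edge groups of the piece. Then $H/\lan z\ran$ is the fundamental
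group of a finite graph of finite groups, and so is virtually free \cite{Serre}. The centraliser of
$z$ has index at most two in $H$, and a central extension of a free group splits. So $H$ has a
subgroup $\Phi\times\lan z\ran$ of finite index. Each $r_i$ in the piece has a non-trivial power in
$\lan z\ran$, and Lemma \ref{FxZ} applies.

The new graph of groups is separated, and the result follows from Theorem \ref{decide}.
\end{proof}

\subsection{One-Relator Groups and Inverse Monoids}

PROBLEM: Decide membership in the rational subsets of a cyclically pinched group
$\lan A\cup A' \,|\, u=u'\ran$, or of a conjugacy pinched group $\lan A,t \,|\, tu_1t^{-1}=u_2\ran$.
Here $A,A'$ are disjoint finite sets, $u,u_1,u_2$ are non-trivial reduced words in $A$, and $u'$ is a
non-trivial reduced word in $A'$.\\
INPUT DATA: Each group is given by a graph of free groups with one edge. The proof of
Theorem \ref{balanced} uses the hypothesis on $G$ only for the stable letters of the collapsed pieces.
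In the first case there are none. In the second there is one only when $u_1,u_2$ are conjugate to
powers $r^m,r^n$ of the same element, and the proof then requires $|m|=|n|$.

\begin{cor}
Rational subset membership is decidable in every cyclically pinched one-relator group. It is decidable
in a conjugacy pinched one-relator group provided that $u_1,u_2$ are not conjugate in the free group to
powers $r^m,r^n$ with $|m|\neq|n|$.
\end{cor}

Ivanov, Margolis and Meakin \cite{IMM} proved that, for a cyclically reduced word $w$, the inverse
monoid $\mathrm{Inv}\lan A\,|\,w=1\ran$ has decidable word problem whenever the prefix membership
problem for $\lan A\,|\,w\ran$ is decidable. This gives the following.

\begin{cor}
Let $w$ be a cyclically reduced word such that $\lan A\,|\,w\ran$ is isomorphic to a surface group or
to a cyclically pinched one-relator group. Then $\mathrm{Inv}\lan A\,|\,w=1\ran$ has decidable word
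problem.
\end{cor}

\subsection{Extensions of Centralisers}

PROBLEM: Let $\lan c_1\ran,\dots,\lan c_m\ran$ be pairwise non-conjugate maximal cyclic subgroups of a
free group $\Phi$ of finite rank. Let $G$ be obtained by amalgamating $\Phi$ with a group
$\lan c_i\ran\times\bZ^{k_i}$ along each $\lan c_i\ran$. Decide membership in the rational subsets of
$G$.\\
INPUT DATA: Take one free vertex with group $\Phi$, and a joining vertex for each of the abelian groups.
Definition \ref{sep}(ii) holds by (A), since the inverse image of a semilinear set under a homomorphism
from $\bZ$ is effectively semilinear.

So Theorem \ref{decide} applies to $G$, and decidability passes to the finitely generated subgroups of
$G$, which are limit groups. To reach all limit groups one would have to iterate this construction. Our
proof does not do so, since Section \ref{byp} depends on the fact that the lines lie in a tree.

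\end{document}
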